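\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\ii}{\imath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\nabla}
\newcommand{\w}{\langle x\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\title{Finite mass solutions to the stochastic Schr\"odinger equation on the full space}
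\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the nonlinear Schr\"odinger equation on $\RR^2$ with a spatial white noise potential is almost surely globally well-posed in $L^2(\RR^2)$ for every mass-subcritical power, for the defocusing cubic equation, and for the focusing cubic equation below the mass of the ground state. The data need no regularity, no decay and no relation to the noise. For higher powers we obtain local solutions at every regularity between the scaling exponent and one and, in the defocusing case, global solutions below the energy space.
\end{abstract}

\section{Introduction}
The subject of this article is the Cauchy problem
\begin{align}\label{eq:NLS}
\ii\partial_t u=\Delta u+\lambda u|u|^{2\sigma}+u\xi,\qquad u(0)=u_0
\end{align}
on $\RR\times\RR^2$. Here $\sigma>0$, $\lambda\in\RR$, and $\xi$ is a real white noise in space, so that the product $u\xi$ has to be renormalized. The equation is focusing for $\lambda>0$ and defocusing for $\lambda<0$.

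Without the noise, data in $L^2$ give local solutions for all $\sigma\le1$ \cite{Caz}. These are global if $\sigma<1$ \cite{Tsu}. By theorems of Dodson \cite{Dod15,Dod16} they are also global if $\sigma=1$ and $\lambda\|u_0\|_{L^2}^2<\|Q\|_{L^2}^2$, where $Q$ is the positive radial solution of $\Delta Q-Q+Q^3=0$ that decays at infinity. For $\sigma>1$ the scaling invariant regularity is $1-1/\sigma$.

The equation with noise was first solved on the torus by Debussche and Weber \cite{DW}, using the transformation $v=e^Yu$ of Hairer and Labb\'e \cite{HL}. Debussche and Martin \cite{DM} treated the plane. For $e^Yu_0$ in a weighted $H^2$ space they found local solutions if $\lambda\le0$ or $\sigma<1$, and global ones if $\sigma<1/2$. Building on \cite{TV}, Debussche, Liu, Tzvetkov and Visciglia \cite{DLTV} extended global existence, for the same data, to all defocusing powers, to focusing powers $\sigma<1$, and to small data. The strongest results we know are due to Mouzard and Zachhuber \cite{MZ}. They prove global well-posedness of the defocusing equation in a random, polynomially weighted energy space, and local well-posedness in $H^s\cap L^2(\w^s)$ for $\sigma\ge1/2$ and $1-\frac1{2\sigma}<s<1$. In all these works the data must decay. For global existence they must also have finite energy, which ties them to the noise.

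We show that for $\sigma\le1$ none of this is needed: the deterministic $L^2$ results just quoted remain true. In summary, we prove the following.

\begin{theorem}\label{thm:main}
On an event of probability one, which does not depend on $\sigma$, $\lambda$ or $u_0$, the following holds.
\begin{enumerate}[(i)]
\item Let $\sigma\le1$ and $u_0\in L^2(\RR^2)$. Then \eqref{eq:NLS} has a unique local solution, which is continuous in $L^2$ and conserves mass. It is global if $\sigma<1$, or if $\sigma=1$ and $\lambda\|u_0\|^2_{L^2}<\|Q\|^2_{L^2}$. In particular it is always global for $\lambda\le0$.
\item Let $\sigma\ge1$, $\gamma\in(0,1]$ and $1-\frac1\sigma<s<1$. Then \eqref{eq:NLS} is locally well-posed in $H^s\cap L^2(\w^{\gamma s})$ for both signs of $\lambda$. For $\sigma>1$ there is $s_0(\sigma,\gamma)<1$ such that the solutions are global if $\lambda\le0$ and $s>s_0$.
\end{enumerate}
In both cases the solution depends continuously on $u_0$ and is the limit of the solutions of the renormalized equations with noise mollified at scale $2^{-k}$.
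\end{theorem}

The precise statements are Theorems \ref{thm:local}, \ref{thm:global}, \ref{thm:localL2} and \ref{thm:high}. Uniqueness holds in a class that contains $C_tL^2_x\cap L^m_{t,x}$, $m=\max(4,4\sigma)$; see Definition \ref{def:sol}. We do not prove blow-up at or above the mass of $Q$. For $\sigma>1$ we do not reach the endpoint $s=1-1/\sigma$, and our global result covers only part of the local range.

The proof rests on a linear estimate. If the noise is cut off to $|x|\lesssim R$ and mollified at scale $1/R$, then the random and the free Schr\"odinger groups differ by $O((|t|\log R)^{1/2})$ in operator norm. On intervals of length $1/\log R$ we therefore have Strichartz estimates without loss, and Dodson's bounds carry over. It follows that errors grow at most like $R^{C|t|}$. On the other hand, removing the cut-off creates errors of size $R^{-\kappa}$ in a norm of negative order in both position and frequency. For short times the second effect wins, as in Yudovich's uniqueness argument \cite{Yud}. This balance requires exactly one power of $\log R$.

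Black, Drogin and Hern\'andez \cite{BDH} used the noncommutative Khintchine inequality to compare random and free propagators on the lattice. We apply it to the resolvent, in the iterated form of \cite{HP,BLNH}. Transferring deterministic critical bounds on short intervals is a known device for noises that are white in time, see for example \cite{OO}. We also use the spaces $V^p$ of \cite{KT,HHK}, the fixed point argument of \cite{BGT}, and a variant of Bourgain's high--low decomposition \cite{Bou}.

Section \ref{sec:basics} collects the function spaces, the bounds on the noise and the notion of solution. Section \ref{sec:linear} studies the linear flow and Section \ref{sec:stab} proves uniqueness. Sections \ref{sec:local}--\ref{sec:high} construct the solutions.

\subsection*{Notation}
We work on $I=[-T,T]$ with $T\ge 1$ arbitrary, and $J$ is a compact subinterval. Constants in $\lesssim$ may depend on $T$, on the realization of the noise and on fixed parameters such as $\sigma,\lambda,\gamma$. They never depend on $J$ or on the indices $j,k,\ell,n$. The letter $\kappa>0$ is a deterministic exponent that may decrease from line to line. We write $\|\cdot\|$ for the norm of $L^2(\RR^2)$ and for the operator norm on it. Further, $\NN=\{1,2,\dots\}$, $B_R=\{|x|\le R\}$, $\w=(1+|x|^2)^{1/2}$, $\|f\|_{L^p(\w^\mu)}=\|\w^\mu f\|_{L^p}$, and
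\begin{align*}
F(z)=\lambda|z|^{2\sigma}z,\quad U(t)=e^{-\ii t\Delta},\quad m=\max(4,4\sigma),\quad q_0=\max(2,\tfrac1\sigma),\quad a=\min(\tfrac1{16},\tfrac\sigma2).
\end{align*}

\section{Definitions and Basics}\label{sec:basics}
\subsection{Weighted Sobolev spaces and paths of finite variation}
Fix $\gamma\in(0,1]$; for part (i) of Theorem \ref{thm:main} one may take $\gamma=1$. Put
\[
\Lambda=(-\Delta+\w^{2\gamma})^{1/2},\qquad\Lambda_n=(\Lambda^2+n)^{1/2}.
\]
For $|s|\le1$ let $\Sigma^s$ and $\Sigma^s_n$ be the spaces with norms $\|\Lambda^sf\|$ and $\|\Lambda_n^sf\|$. These norms differ by a factor $\lesssim n^{1/2}$. The spaces form interpolation scales, $\Sigma_n^{-s}$ is dual to $\Sigma^s_n$, and $L^2$ embeds compactly in $\Sigma^{-s}$ for $s>0$. We use the standard equivalence
\begin{align}\label{eq:norm}
\|f\|_{\Sigma^s_n}\approx\|f\|_{H^s}+\|\w^{\gamma s}f\|+n^{s/2}\|f\|,\qquad0\le s\le1 .
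\end{align}
The group $U(t)$ is bounded on $\Sigma^s_n$, uniformly in $n$ and in bounded $t$.

Let $\mathcal H$ be one of these spaces, $u\in C(J;\mathcal H)$ and $\psi(t)=U(-t)u(t)$. We set
\[
\|u\|_{V^p(J;\mathcal H)}=\sup_J\|\psi\|_{\mathcal H}+\sup_{t_0<\dots<t_N}\Big(\sum_i\|\psi(t_i)-\psi(t_{i-1})\|^p_{\mathcal H}\Big)^{1/p}.
\]
This norm is subadditive over adjacent intervals. H\"older's inequality gives
\begin{align}\label{eq:Vinterp}
\|u\|_{V^3(L^2)}\lesssim\|u\|_{V^2(L^2)}^{2/3}\|u\|_{L^\infty_tL^2_x}^{1/3},\qquad
\|u\|_{V^3(\Sigma^{-a})}\lesssim\|u\|_{V^2(L^2)}^{1-a}\|u\|^a_{L^\infty_t\Sigma^{-1}} .
\end{align}

\begin{lemma}\label{lem:transfer}
On every $J\subset I$ the following estimates hold.
\begin{enumerate}[(i)]
\item $\|u\|_{L^p_tL^q_x}\lesssim\|u\|_{V^2(L^2)}$ if $p>2$ and $\frac1p+\frac1q=\frac12$. Moreover $\|u\|_{L^4_{t,x}}\lesssim\|u\|_{V^3(L^2)}$.
\item $\|uv\|_{L^2_tL^q_x}\lesssim\|u\|_{V^3(\Sigma^a_n)}\|v\|_{V^3(\Sigma^{-a}_n)}$ for $q=2$ and for the conjugate exponent $q=q_0'$.
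\item $\|v\|_{L^2(J\times B_R)}\lesssim R^2\|v\|_{V^3(\Sigma^{-a})}$ for $R\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\|u\|_{V^p}\le1$. Approximate $\psi$ by stopping it each time it has moved by $2^{-j}$, and take differences of successive approximations. This gives $\psi=\sum_{j\ge0}\psi_j$, where $\psi_j$ is a step function with $\lesssim2^{pj}$ steps and values of norm $\lesssim2^{-j}$. Applying the Strichartz estimates for $U$ on each step and summing over $j$ proves (i).

For (ii) recall Bourgain's bilinear estimate \cite{Bou}, \cite[Lemma 3.4]{CKSTT}:
\[
\|Uf\cdot Ug\|_{L^2(\RR\times\RR^2)}\lesssim\|f\|_{\dot H^b}\|g\|_{\dot H^{-b}},\qquad0\le b<\tfrac12 .
\]
By the pseudoconformal symmetry the left side is unchanged when $f,g$ are replaced by their unitary Fourier transforms. So it is also $\lesssim\||x|^bf\|\,\||x|^{-b}g\|$. By \eqref{eq:norm} and duality we can write $g=g_1+g_2+g_3$ with
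\[
\|g_1\|_{\dot H^{-1/4}}+\||x|^{-\gamma/4}g_2\|+(1+n)^{-1/8}\|g_3\|\lesssim\|g\|_{\Sigma_n^{-1/4}} .
\]
Hence $\|Uf\cdot Ug\|_{L^2}\lesssim\|f\|_{\Sigma_n^{1/4}}\|g\|_{\Sigma_n^{-1/4}}$.

Now fix two partitions of $J$, with $N$ and $N'$ intervals. Let $U(-t)u$ and $U(-t)v$ be step functions for these partitions, with values in the unit balls of $\Sigma^s_n$ and $\Sigma_n^{-s}$. For $s=1/4$ the common refinement gives $\|uv\|_{L^2_{t,x}}\lesssim(NN')^{1/2}$. For $s=0$ the bounds in $L^4_{t,x}$ and $L^\infty_tL^2_x$ give $\|uv\|_{L^2_tL_x^{\tilde q}}\lesssim(NN')^{1/4}$ for all $\tilde q\in[1,2]$. We interpolate these bilinear bounds with parameter $\theta=4a\le\min(\frac14,\frac2{q_0})$. For $s=a$ and both values of $q$ we obtain $\|uv\|_{L^2_tL^q_x}\lesssim(NN')^{5/16}$. Since $3\cdot\frac5{16}<1$, the step decomposition yields (ii).

For (iii) take $u=U(t)e^{-|x|^2/R^2}$ in (ii) and note that $|u|\gtrsim1$ on $I\times B_R$.
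\end{proof}

\subsection{Bounds on the noise}
As in \cite{HL,DM}, let $G$ be a compactly supported function, smooth away from $0$ and equal to $\frac1{2\pi}\log|x|$ near $0$. Then $Y=G*\xi$ satisfies $\Delta Y=\xi+\varphi*\xi$ for some $\varphi\in C_c^\infty$. Fix $0\le\rho\in C_c^\infty(B_1)$ of integral one. For $k\in\NN$ put $\rho_k=4^k\rho(2^k\cdot)$ and
\[
\xi_k=\rho_k*\xi,\qquad Y_k=G*\xi_k,\qquad c_k=\EE|\D Y_k(0)|^2\lesssim k,\qquad Z_k=|\D Y_k|^2-c_k-\varphi*\xi_k .
\]
Then $\xi_k-c_k=\Delta Y_k-|\D Y_k|^2+Z_k$. With $D_k=\D+\D Y_k$ this means
\begin{align}\label{eq:form}
\langle(-\Delta-\xi_k+c_k)u,v\rangle=\langle D_ku,D_kv\rangle-\langle Z_ku,v\rangle
\end{align}
for $u,v\in H^1$, one of which has compact support. Below, $\cC^\alpha(\w^\mu)$ is the weighted H\"older--Zygmund space.

\begin{lemma}\label{lem:noise}
Almost surely, for every $\delta>0$, all $n$ and all $k\le n+1$, we have $|\xi_k|\lesssim2^{2n}$ and $|\D Y_k|+|Z_k|\lesssim2^{\delta n}$ on $B_{2^{n+1}}$. Moreover
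\[
\|Y_{n+1}-Y_n\|_{L^\infty(\w^{-\delta})}+\|Z_{n+1}-Z_n\|_{\cC^{-1/2}(\w^{-\delta})}\lesssim2^{-n/4}.
\]
\end{lemma}
\begin{proof}
We quote the following from \cite{HL}, in the form given in \cite[Section 2.2]{DM}. Almost surely $Y$ and $\varphi*\xi$ belong to $\cC^\alpha(\w^{-\delta})$ for all $\alpha<1$ and $\delta>0$. The pair $(Y_k,|\D Y_k|^2-c_k)$ converges in $\cC^{1/2}(\w^{-\delta})\times\cC^{-1/2}(\w^{-\delta})$, at rate $2^{-k/3}$ in every $L^p(\mathbb P)$, $p<\infty$. The last bound of the lemma follows by Borel--Cantelli. The others hold because the first and second derivatives of $Y_k$ are $\lesssim2^{(1-\alpha)k}\w^\delta$ and $\lesssim2^{(2-\alpha)k}\w^\delta$.
\end{proof}

\subsection{Set-up and notion of solution}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\chi_n=\chi(2^{-n}\cdot)$. For $k\in\NN\cup\{\infty\}$ and $n\in\NN$ define
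\[
W_{k,n}=\chi_n(\xi_{k\wedge n}-c_{k\wedge n}),\qquad A_{k,n}=-\Delta-W_{k,n},\qquad S_{k,n}(t)=e^{\ii tA_{k,n}} .
\]
In Proposition \ref{prop:limit} we construct the unitary groups $S_{k,\infty}=\lim_nS_{k,n}$ and show that they map $\Sigma^{-3/4}$ to $\Sigma^{-1}$. We study
\begin{align}\label{eq:mild}
u(t)=S_{k,n}(t-t_0)u(t_0)-\ii\int_{t_0}^tS_{k,n}(t-\tau)F(u(\tau))\,\dd\tau
\end{align}
and call this \emph{equation $(k,n)$}. For finite $k$, equation $(k,\infty)$ is \eqref{eq:NLS} with $\xi$ replaced by $\xi_k-c_k$. Equation $(\infty,\infty)$ is the renormalized form of \eqref{eq:NLS}. All our estimates are uniform in $k$, and we usually omit this index.

For $z\in\mathbb C$ let $\pi_jz=z\min(1,2^j/|z|)$, which is a $1$-Lipschitz function of $z$. Put
\[
\cM_j(u;J)=\int_J\int_{B_{2^j}}|\pi_ju|^m\,\dd x\,\dd t,\qquad F_j(u)=\one_{B_{2^j}}F(\pi_ju),\qquad\cN(J)=L^1_tL^2_x+L^{4/3}_{t,x} .
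\]
We call $u$ \emph{$(M,\ell)$-bounded} on $J$ if $\|u(t)\|\le M$ for $t\in J$ and
\[
\cM_j(u;J')\le M(1+j|J'|)\qquad\text{for all }j\ge\ell\text{ and all intervals }J'\subset J .
\]

\begin{lemma}\label{lem:tail}
If $u$ is $(M,\ell)$-bounded on $J$, then for $j\ge\ell$, with constants depending on $M$,
\[
\|F_j(u)\|_{\cN(J)}\lesssim j,\qquad\|F(u)-F_j(u)\|_{L^1(J;\Sigma^{-3/4})}\lesssim2^{-\kappa j}.
\]
\end{lemma}
\begin{proof}
Since $|F(z)|\lesssim|z|+|z|^{3m/4}$, the first bound is clear. The difference $F_{j+1}(u)-F_j(u)$ is bounded by $2|F_{j+1}(u)|$ and is supported in $\{|x|>2^j\}\cup\Omega_j$, where $\Omega_j=\{|x|\le2^j,\ |u|>2^j\}$. By Sobolev's and H\"older's inequalities, $\Sigma^{3/4}$ embeds in $L^8$, $L^2(\w^{\gamma/4})$ and $L^4(\w^{\gamma/4})$. By duality, the part in $\{|x|>2^j\}$ has norm $\lesssim j2^{-\gamma j/4}$ in $L^1_t\Sigma^{-3/4}$. The set $\Omega_j$ has measure $\lesssim j2^{-4j}$, so the part in $\Omega_j$ has norm $\lesssim j2^{-j/2}$ in $L^{8/7}_{t,x}\subset L^1_t\Sigma^{-3/4}$. Now sum over $j$.
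\end{proof}

\begin{definition}\label{def:sol}
Let $k,n\in\NN\cup\{\infty\}$. A weakly continuous $u:J\to L^2$ is a \emph{solution} of equation $(k,n)$ if it is $(M,1)$-bounded for some $M$ and \eqref{eq:mild} holds in $\Sigma^{-1}$ for all $t_0,t\in J$. A global solution is a solution on every compact interval.
\end{definition}

Every $u\in C_tL^2_x\cap L^m_{t,x}$ is $(M,1)$-bounded for some $M$. Testing \eqref{eq:mild} against Schwartz functions shows that the definition does not depend on $\gamma$.

\section{The linear flow}\label{sec:linear}
Apart from Lemma \ref{lem:noise}, the following proposition is the only probabilistic input. For $E\in\RR$ and $\eta>0$ let $r=r_{E,\eta}=(|-\Delta-E|+\eta)^{-1/2}$.

\begin{proposition}\label{prop:random}
Almost surely there is $K\ge1$ such that, for all $k$, all $n\in\NN$, all $E\in\RR$ and all $\eta\ge n$,
\[
\|r_{E,\eta}W_{k,n}r_{E,\eta}\|\le K(n/\eta)^{1/2}.
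\]
\end{proposition}
\begin{proof}
We may assume $k\le n$. The constant $c_k$ contributes $\lesssim n/\eta$, so it remains to treat $h=\chi_n\xi_k$.

\emph{Step 1: moments.} Fix $E$ and $1\le\eta\le2^{4n}$. We show that
\begin{align}\label{eq:moment}
(\EE\|rhr\|^p)^{1/p}\lesssim(p/\eta)^{1/2},\qquad p\ge2n,
\end{align}
with an implicit constant that is deterministic and independent of $p$, $E$ and $\eta$. For $L=2^j\eta$, $j\ge0$, let $\beta_L$ be the Fourier multiplier whose symbol is that of $r$ on $\{||\zeta|^2-E|+\eta\ge L\}$ and zero elsewhere. Let $\alpha_L=\beta_L-\beta_{2L}$. Since $\beta_\eta=r$ and
\[
\beta_Lh\beta_L-\beta_{2L}h\beta_{2L}=\alpha_Lh\beta_L+(\alpha_Lh\beta_{2L})^*,
\]
we have $\|rhr\|\le2\sum_L\|\alpha_Lh\beta_L\|$. Fix $L$ and write $X=\alpha h\beta$. The set $\{||\zeta|^2-E|\le L\}$ has area at most $2\pi L$. Hence the convolution kernels $\check\alpha$ of $\alpha$ and $\Phi$ of $\beta^2$ satisfy
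\begin{align}\label{eq:kernels}
\|\alpha\|^2+\|\beta\|^2\lesssim L^{-1},\qquad\|\check\alpha\|\lesssim1,\qquad\|\Phi\|\lesssim L^{-1/2}.
\end{align}

Expand $\xi=\sum g_ie_i$ in a real orthonormal basis of $L^2$, with independent standard Gaussians $g_i$. Then $X=\sum g_i\alpha h_i\beta$, where $h_i=\chi_n(\rho_k*e_i)$. The map $(t_i)\mapsto\sum t_ih_i$ is a contraction from $\ell^2$ to $L^2$. The series for $X$ converges in mean square in the Hilbert--Schmidt norm. By Fatou's lemma we may therefore assume that it is finite.

We have $\EE XX^*\le\alpha\chi_n\mathfrak m\chi_n\alpha$, where $\mathfrak m$ is the Fourier multiplier with symbol $(2\pi)^{-2}\beta^2*|\hat\rho_k|^2$. Splitting $\beta^2$ into dyadic shells gives $\|\mathfrak m\|\lesssim\sum_{i\ge0}2^{-i}\min(2^i,4^k)\lesssim n$. Thus
\begin{align}\label{eq:mean}
\|\EE XX^*\|\lesssim n/L .
\end{align}
Let $X'$ be an independent copy of $X$. By rotation invariance, $XX^*-X'X'^*$ has the law of $XX'^*+X'X^*$. Jensen's inequality gives
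\begin{align}\label{eq:decouple}
(\EE\|XX^*-\EE XX^*\|^p)^{1/p}\le2(\EE\|XX'^*\|_{\fS^p}^p)^{1/p},
\end{align}
where $\fS^p$ is the Schatten class.

The noncommutative Khintchine inequality \cite[Section 9.8]{Pis} states that, for $p\ge2$,
\[
\Big(\EE\Big\|\sum g_iB_i\Big\|^p_{\fS^p}\Big)^{1/p}\le C\sqrt p\,\max\big(\|\mathrm{row}(B_i)\|_{\fS^p},\|\mathrm{col}(B_i)\|_{\fS^p}\big).
\]
Here $\mathrm{row}$ and $\mathrm{col}$ are the block row and block column with entries $B_i$. We apply it twice to $XX'^*=\sum g_ig'_{i'}\,\alpha h_i\beta^2h_{i'}\alpha$. This bounds \eqref{eq:decouple} by $Cp$ times the largest $\fS^p$ norm of four block operators, in which each of $i,i'$ is either a row or a column index. Up to composition with contractions, these are the integral operators with kernel
\[
\check\alpha(x'-x)\,\one_{B_{2^{n+1}}}(x)\,\Phi(x-y)\,\check\alpha(y-y'),
\]
where $x'$ is an output variable, $y'$ is an input variable, and each of $x,y$ is either. All four have Hilbert--Schmidt norm $\lesssim2^nL^{-1/2}$. We now bound their operator norms.
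\begin{itemize}
\item If $x$ and $y$ are both outputs or both inputs, the norm is at most $\|\check\alpha\|\|\Phi\|\|\alpha\|$.
\item Let $x$ be an output and $y$ an input. The operator is then the composition of the map $g\mapsto\int\check\alpha(y-y')g(y,y')\,\dd y'$, of $\beta^2$, and of multiplication by $\check\alpha(x'-x)\one_{B_{2^{n+1}}}(x)$. Its norm is at most $\|\check\alpha\|^2\|\beta\|^2$.
\item Let $y$ be an output and $x$ an input. Given $f(x',y)$ and $g(x,y')$, put
\[
\tilde f(x,y)=\int\check\alpha(x'-x)f(x',y)\,\dd x',\qquad\tilde g(x,y)=\int\check\alpha(y-y')g(x,y')\,\dd y' .
\]
Then $|\tilde f(x,y)|\le\|\check\alpha\|\|f(\cdot,y)\|$ and $\|\tilde g\|_{L^2}\le\|\alpha\|\|g\|_{L^2}$. Therefore
\[
\iint|\tilde f(x,y)\Phi(x-y)\tilde g(x,y)|\,\dd x\,\dd y\le\|\check\alpha\|\|\Phi\|\|\alpha\|\,\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{itemize}
By \eqref{eq:kernels} all operator norms are $\lesssim1/L$. The $\fS^p$ norms are therefore
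\[
\lesssim L^{-1}(2^nL^{1/2})^{2/p}\lesssim2^{j/2}/L .
\]
Together with \eqref{eq:mean} this gives $(\EE\|X\|^{2p})^{1/p}\lesssim p\,2^{-j/2}/\eta$. Summing the square roots over $j$ proves \eqref{eq:moment}.

\emph{Step 2: union bound.} Take $p=21n$. By Markov's inequality, $\|rhr\|\le C(n/\eta)^{1/2}$ outside an event of probability $2^{-21n}$. There are $\lesssim n^22^{20n}$ triples $(k,E,\eta)$ with $k\le n$, integer $|E|\le2^{20n}$ and dyadic $1\le\eta\le2^{4n}$. Moving $E$ by at most $1$ and $\eta$ by a factor at most $2$ changes the symbol of $r$ by a bounded factor. So Borel--Cantelli gives the claim for all $|E|\le2^{20n}$ and $\eta\le2^{4n}$.

\emph{Step 3: large parameters.} By Lemma \ref{lem:noise}, $\|h\|_{L^\infty}\lesssim2^{2n}$. If $\eta\ge2^{4n}$, then $\|rhr\|\lesssim2^{2n}/\eta\le\eta^{-1/2}$.

Finally let $|E|\ge2^{20n}$ and $1\le\eta\le2^{4n}$. Outside the shell $\{||\zeta|^2-E|\le|E|^{1/4}\}$ the symbol of $r^2$ is at most $|E|^{-1/4}$, and inside it is at most $1$. The part of the shell where $|\zeta_1|\ge|\zeta_2|$ meets each line parallel to the $\zeta_1$-axis in measure $\lesssim|E|^{-1/4}$. If $\hat f$ is supported in this part, then $\|f\|^2_{L^\infty_{x_1}L^2_{x_2}}\lesssim|E|^{-1/4}\|f\|^2$ by Cauchy--Schwarz. The other part is symmetric. Hence $\|\one_{B_{2^{n+1}}}r\|^2\lesssim2^n|E|^{-1/4}\le2^{-4n}$, and $\|rhr\|\lesssim2^{-2n}\le\eta^{-1/2}$.
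\end{proof}

From now on we fix a realization for which Lemma \ref{lem:noise} and Proposition \ref{prop:random} hold. The next lemma passes from resolvents to groups without a logarithmic loss.

\begin{lemma}\label{lem:abstract}
Let $A,B$ be self-adjoint with $A-B$ bounded, and let $D(z)=(A-z)^{-1}-(B-z)^{-1}$. If $\|D(E+\ii\eta)\|\le b\eta^{-3/2}$ for all $E\in\RR$ and $\eta>0$, then $\|e^{\ii tA}-e^{\ii tB}\|\le Cb|t|^{1/2}$ for all $t$.
\end{lemma}
\begin{proof}
Let $\Psi(t)=e^{\ii tA}e^{-\ii tB}$, $p_\eta(t)=\eta e^{-2\eta|t|}$ and $z=E+\ii\eta$. We have
\[
|A-z|^{-2}=\frac1{2\eta}\int e^{-\eta|t|}e^{\ii t(A-E)}\,\dd t,
\]
and likewise for $B$. By Plancherel's theorem, in the weak sense,
\[
-\int(A-\bar z)^{-1}D(z)(B-\bar z)^{-1}\,\dd E=\int|A-z|^{-2}(A-B)|B-z|^{-2}\,\dd E=\frac{\pi}{2\ii\eta^3}(p_\eta*\Psi')(0).
\]
Since $\int\|(A-z)^{-1}f\|^2\,\dd E=\frac\pi\eta\|f\|^2$, and likewise for $B$, the left side has norm at most $\pi b\eta^{-5/2}$. As $\Psi'(t+\tau)=e^{\ii tA}\Psi'(\tau)e^{-\ii tB}$, we obtain $\sup_t\|p_\eta*\Psi'\|\le2b\eta^{1/2}$.

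Taking Fourier transforms shows that $p_{2\eta}-p_\eta=-\frac3{16\eta^2}\,p_{2\eta}'*p_\eta'$. Also $\|p_{2\eta}'\|_{L^1}=4\eta$. Therefore $\sup_t\|(p_{2\eta}-p_\eta)*\Psi\|\le Cb\eta^{-1/2}$. Summing over the dyadic multiples of $\eta$ gives $\sup_t\|\Psi-p_\eta*\Psi\|\le Cb\eta^{-1/2}$. Hence $\|\Psi(t)-1\|\le Cb(\eta^{-1/2}+|t|\eta^{1/2})$, and we choose $\eta=1/|t|$.
\end{proof}

\begin{proposition}\label{prop:holder}
Let $n\in\NN$ and $\mu=16K^2(n+1)$. Then
\begin{align}\label{eq:coercive}
\langle(A_j+\mu)f,f\rangle\approx\|\D f\|^2+n\|f\|^2,\qquad j\in\{n,n+1\}.
\end{align}
For $|s|\le1$ and $|t|\le2T$,
\begin{align}\label{eq:holder}
\|S_n(t)\|_{\Sigma^s_n\to\Sigma^s_n}\lesssim1,\qquad\|S_n(t)-U(t)\|_{\Sigma^s_n\to\Sigma^s_n}\lesssim(n|t|)^{(1-|s|)/2}.
\end{align}
\end{proposition}
\begin{proof}
Proposition \ref{prop:random} with $E=0$ and $\eta=\mu$ gives $|\langle W_jf,f\rangle|\le\frac14(\|\D f\|^2+\mu\|f\|^2)$, and hence \eqref{eq:coercive}. The form \eqref{eq:coercive} with $j=n$ is conserved along $v=S_n(t)f$. As in \cite{DM}, we have $|\frac{\dd}{\dd t}\|\w^\gamma v\||\lesssim\|\D v\|$. This proves the first bound in \eqref{eq:holder} for $s=1$. Duality and interpolation give it for $|s|\le1$.

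For $z=E+\ii\eta$ we can write $(-\Delta-z)^{-1}=r\Theta r$ with $\|\Theta\|\le\sqrt2$. If $\eta\ge\mu$, then
\[
(A_n-z)^{-1}-(-\Delta-z)^{-1}=\sum_{j\ge1}r\Theta(rW_nr\Theta)^jr
\]
has norm $\lesssim n^{1/2}\eta^{-3/2}$. For $\eta\le\mu$ the same bound follows from the trivial bound $2/\eta$. Lemma \ref{lem:abstract} gives the second estimate in \eqref{eq:holder} for $s=0$. We interpolate with $s=\pm1$.
\end{proof}

Given $t_0\in J$, write $\cI_ng(t)=-\ii\int_{t_0}^tS_n(t-\tau)g(\tau)\,\dd\tau$.

\begin{corollary}\label{cor:strichartz}
If $|J|\le1/n$, then
\begin{align}
\|S_n(\cdot-t_0)f\|_{V^2(J;L^2)}&\lesssim\|f\|,\qquad\|\cI_ng\|_{V^2(J;L^2)}\lesssim\|g\|_{\cN(J)},\label{eq:V2}\\
\|S_n(\cdot-t_0)f\|_{V^3(J;\Sigma_n^{\pm a})}&\lesssim\|f\|_{\Sigma_n^{\pm a}}.\label{eq:V3}
\end{align}
For general $J\subset I$, \eqref{eq:V2} holds with an extra factor $n^2$ and \eqref{eq:V3} with an extra factor $n$. If $|J|\le1/n$, $P=P_1+P_2$ is bounded and $v\in L^\infty_tL^2_x$, then
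\begin{align}\label{eq:potential}
\|\cI_n(Pv)\|_{V^3(J;\Sigma_n^{-a})}\lesssim\big(\|P_1\|_{L^2_tL^{q_0}_x}+\|P_2\|_{L^2_{t,x}}\big)\|v\|_{V^3(J;\Sigma_n^{-a})}.
\end{align}
\end{corollary}
\begin{proof}
Let $u$ be the sum of $S_n(\cdot-t_0)f$ and $\cI_ng$. Then
\[
u(t)-U(t-t')u(t')=(S_n-U)(t-t')u(t')-\ii\int_{t'}^tS_n(t-\tau)g(\tau)\,\dd\tau .
\]
By \eqref{eq:holder}, the first term on the right is at most $C(n|t-t'|)^{1/2}\|u(t')\|$ in $L^2$. In $\Sigma_n^{\pm a}$ the same holds with exponent $1/3$. This proves the homogeneous estimates.

Now test the integral against a function $\phi$, and apply the homogeneous estimates and Lemma \ref{lem:transfer} to $S_n(\cdot-t)\phi$. By part (i) of that lemma, the integral has $L^2$ norm $\lesssim\|g\|_{\cN([t',t])}$. By part (ii), for $g=Pv$ its $\Sigma_n^{-a}$ norm is bounded by the right side of \eqref{eq:potential}, with the norms of $P_1,P_2$ taken over $[t',t]$. These bounds control $\sup_J\|u\|$ in the respective norms, and they are square summable over partitions of $J$. For general $J$, split it into $\lesssim n$ pieces.
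\end{proof}

We can now remove the cut-off.

\begin{proposition}\label{prop:limit}
As $n\to\infty$, $S_{k,n}(t)$ converges strongly on $L^2$, locally uniformly in $t$, to a unitary group $S_{k,\infty}(t)$. For $-1\le s'<s\le1$, $|t|\le2T$ and $\ell\le n\le\infty$,
\begin{align}\label{eq:rate}
\|S_{k,n}(t)-S_{k,\ell}(t)\|_{\Sigma^s\to\Sigma^{s'}}\lesssim2^{-\kappa\ell}.
\end{align}
\end{proposition}
\begin{proof}
Let $R=(A_n+\mu)^{-1}$, $R'=(A_{n+1}+\mu)^{-1}$ and $\theta=\chi_{n-1}$. We first show that
\begin{align}\label{eq:resdiff}
\|R'\theta-\theta R\|\lesssim2^{-n/5}.
\end{align}
Put $l=k\wedge n$, $l'=k\wedge(n+1)$ and $y=Y_{l'}-Y_l$. Either $l=l'$, or $(l,l')=(n,n+1)$. For unit vectors $f,g\in L^2$ let $u=Rf$ and $v=R'g$. These are bounded in $H^1$ by \eqref{eq:coercive}. On the support of $\theta$ we have $\chi_n=\chi_{n+1}=1$, so \eqref{eq:form} applies there. Moreover
\[
D_l(\theta e^yv)=e^y(\theta D_{l'}v+v\D\theta),\qquad D_{l'}(\theta e^{-y}u)=e^{-y}(\theta D_lu+u\D\theta).
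\]
We obtain
\begin{align*}
\langle f,\theta e^yv\rangle-\langle\theta e^{-y}u,g\rangle={}&\int\theta(e^y-e^{-y})\big(D_lu\cdot\overline{D_{l'}v}+(\mu-Z_l)u\bar v\big)+\int\theta e^{-y}(Z_{l'}-Z_l)u\bar v\\
&+\int\D\theta\cdot\big(e^y\bar vD_lu-e^{-y}u\overline{D_{l'}v}\big).
\end{align*}
By Lemma \ref{lem:noise} each integral is $\lesssim2^{-n/4+C\delta n}$. For the second one we use that $\cC^{-1/2}$ acts on $W^{1,1}$, and that $\|\w^\delta\theta e^{-y}u\bar v\|_{W^{1,1}}\lesssim2^{C\delta n}$. Replacing $e^{\pm y}$ by $1$ on the left costs the same amount. This proves \eqref{eq:resdiff}.

Differentiating $S_{n+1}(t-\tau)R'\theta RS_n(\tau)$ in $\tau$ gives
\[
R'\big(\theta S_n(t)-S_{n+1}(t)\theta\big)R=\ii\int_0^tS_{n+1}(t-\tau)(R'\theta-\theta R)S_n(\tau)\,\dd\tau .
\]
Let $f,g$ be unit vectors in $\Sigma^1$. Split them by the spectral projections of $A_n+\mu$ and $A_{n+1}+\mu$, respectively, at height $N^2$. With \eqref{eq:coercive} and \eqref{eq:resdiff} we find
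\[
|\langle(\theta S_n(t)-S_{n+1}(t)\theta)f,g\rangle|\lesssim n^{1/2}N^{-1}+nN^22^{-n/5}.
\]
We take $N=2^{n/15}$. By \eqref{eq:holder}, $\|(1-\theta)f\|+\|(1-\theta)S_n(t)f\|\lesssim n^{1/2}2^{-\gamma n}$. Hence $S_{n+1}(t)-S_n(t)$ has norm $\lesssim2^{-\kappa n}$ from $\Sigma^1$ to $\Sigma^{-1}$. On $\Sigma^1$ and on $\Sigma^{-1}$ it has norm $\lesssim n^{1/2}$. Interpolation and summation over $n$ give \eqref{eq:rate}. The strong convergence follows by density.
\end{proof}

For finite $k$ and $f\in C_c^\infty$, the sequence $A_{k,n}f$ is eventually constant. So $S_{k,\infty}$ solves the linear equation with potential $\xi_k-c_k$. Since $S_{k,k}=S_{\infty,k}$, \eqref{eq:rate} shows that $S_{k,\infty}\to S_{\infty,\infty}$ strongly. Thus $S_{\infty,\infty}$ is the group of the renormalized Anderson Hamiltonian on $\RR^2$; compare \cite{HsL}.

\section{Stability and uniqueness}\label{sec:stab}
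In this section $\sigma>0$ and $\lambda\in\RR$ are arbitrary, and constants may depend on $M$. We first show that every solution nearly solves a truncated equation.

\begin{lemma}\label{lem:shadow}
Let $u$ be an $(M,\ell)$-bounded solution of equation $(k,n)$ on $J$, where $\ell\le n\le\infty$. Then $u\in V^3(J;\Sigma^{-a})$, and for every $t_0\in J$
\[
\|u-S_\ell(\cdot-t_0)u(t_0)-\cI_\ell F_\ell(u)\|_{V^3(J;\Sigma^{-a})}\lesssim2^{-\kappa\ell}.
\]
\end{lemma}
\begin{proof}
For $j\ge\ell$ put $\Gamma_j=S_{j\wedge n}(\cdot-t_0)u(t_0)+\cI_{j\wedge n}F_j(u)$. By Lemma \ref{lem:tail} and Corollary \ref{cor:strichartz}, $\|\Gamma_j\|_{V^2(L^2)}\lesssim j^3$. Note that $\cN(J)\subset L^1_t\Sigma^{-3/4}$. So Lemma \ref{lem:tail}, \eqref{eq:holder} and \eqref{eq:rate} give
\[
\|\Gamma_{j+1}-\Gamma_j\|_{L^\infty_t\Sigma^{-1}}\lesssim2^{-\kappa j},
\]
and they show that $\Gamma_j\to u$ in $L^\infty_t\Sigma^{-1}$. By \eqref{eq:Vinterp}, $\|\Gamma_{j+1}-\Gamma_j\|_{V^3(\Sigma^{-a})}\lesssim2^{-\kappa j}$. We sum over $j\ge\ell$.
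\end{proof}

\begin{lemma}\label{lem:stab}
For every $M$ there is $\delta>0$ with the following property. Let $u,u'$ be $(M,\ell)$-bounded solutions of equations $(k,n)$ and $(k',n')$ on $J$. Assume $|J|\le\delta$, $n,n'\ge\ell$ and $k\wedge\ell=k'\wedge\ell$. Then for $t_0\in J$
\[
\|u-u'\|_{V^3(J;\Sigma^{-a})}\lesssim2^\ell\|u(t_0)-u'(t_0)\|_{\Sigma^{-a}}+2^{-\kappa\ell}.
\]
\end{lemma}
\begin{proof}
Both equations have the same group $S_\ell$. Let $v=u-u'$, and define $P$ by $F_\ell(u)-F_\ell(u')=Pv$, with $P=0$ where $v=0$. Then
\[
|P|\lesssim\one_{B_{2^\ell}}\big(|\pi_\ell u|^{2\sigma}+|\pi_\ell u'|^{2\sigma}\big).
\]
We have $|z|^{2\sigma}\le|z|^{2/q_0}$ for $|z|\le1$, and $|z|^{2\sigma}\le|z|^{m/2}$ for $|z|\ge1$. Hence $P=P_1+P_2$ with
\[
\|P_1\|^2_{L^2(J;L^{q_0})}+\|P_2\|^2_{L^2(J\times\RR^2)}\lesssim1+\ell|J| .
\]
We can therefore split $J$ into $\lesssim1+\ell|J|$ intervals $J_i$ of length at most $1/\ell$, on each of which the factor in front of $\|v\|_{V^3}$ in \eqref{eq:potential} is at most $\frac12$. We include $t_0$ among the endpoints.

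Let $t_i$ be the endpoint of $J_i$ nearest to $t_0$, and let $\kappa_0\le1$ be the exponent of Lemma \ref{lem:shadow}. That lemma, applied with base point $t_i$, together with \eqref{eq:V3} and \eqref{eq:potential}, gives
\[
\|v\|_{V^3(J_i;\Sigma_\ell^{-a})}\le C\|v(t_i)\|_{\Sigma_\ell^{-a}}+C2^{-\kappa_0\ell}+\tfrac12\|v\|_{V^3(J_i;\Sigma_\ell^{-a})}.
\]
The left side is finite, so the last term can be absorbed. Iterating over the intervals and summing, we get
\[
\|v\|_{V^3(J;\Sigma^{-a})}\lesssim\ell^{1/2}e^{C\ell|J|}\big(\|v(t_0)\|_{\Sigma^{-a}}+2^{-\kappa_0\ell}\big).
\]
It remains to choose $\delta$ so that $e^{C\delta}\le2^{\kappa_0/2}$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $u^i$ be $(M,1)$-bounded solutions of equations $(k_i,n_i)$ on $J$. Assume that $k_i\to k$ and $n_i\to\infty$ in $\NN\cup\{\infty\}$, and that $u^i(t_0)\rightharpoonup u_0$ weakly in $L^2$. Then $u^i$ converges in $C(J;\Sigma^{-a})$ to an $(M,1)$-bounded solution $u$ of equation $(k,\infty)$ with $u(t_0)=u_0$.

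In particular, equation $(k,\infty)$ has at most one solution with a given value at $t_0$.
\end{proposition}
\begin{proof}
The data converge strongly in $\Sigma^{-a}$. Let $J'\ni t_0$ have length at most $\delta$. For fixed $\ell$, Lemma \ref{lem:stab} applies to $u^i,u^{i'}$ once $i,i'$ are large. Hence
\[
\limsup_{i,i'\to\infty}\|u^i-u^{i'}\|_{V^3(J';\Sigma^{-a})}\lesssim2^{-\kappa\ell}.
\]
Since $\ell$ is arbitrary, the sequence is Cauchy on $J'$. After finitely many such steps it is Cauchy in $V^3(J;\Sigma^{-a})$. Call the limit $u$.

By Lemma \ref{lem:transfer}(iii), $u^i\to u$ in $L^2(J\times B_R)$ for every $R$. So $u$ is $(M,1)$-bounded, and $F_j(u^i)\to F_j(u)$ in $L^2_{t,x}$ for each $j$. By Lemma \ref{lem:tail}, $F(u^i)\to F(u)$ in $L^1_t\Sigma^{-3/4}$. With \eqref{eq:rate} we can pass to the limit in \eqref{eq:mild}. For uniqueness, take a sequence that alternates between two solutions.
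\end{proof}

\section{Local existence for $\sigma\ge1$}\label{sec:local}
We first derive estimates that are uniform in $n$.

\begin{proposition}\label{prop:uniform}
Let $2<p<\infty$ and $1-\frac2p<s<1$. Uniformly in $k,n\le\infty$,
\[
\|S_{k,n}f\|_{L^\infty(I;\Sigma^s)}+\|S_{k,n}f\|_{L^p(I;L^\infty)}\lesssim\|f\|_{\Sigma^s}.
\]
For $f\in\Sigma^s$, we have $S_{k,\infty}f\to S_{\infty,\infty}f$ in $C(I;\Sigma^s)\cap L^p(I;L^\infty)$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Let $\Pi_j=\one_{[2^j,2^{j+1})}(\Lambda)$ for $j\ge0$, and fix $b\in(s,1)$. Put $\ell=n\wedge N(j+1)$, where $N$ is a large integer. By \eqref{eq:rate} and \eqref{eq:holder},
\[
\|(S_n-S_\ell)\Pi_jf\|_{\Sigma^b}\lesssim\|f\|,\qquad\|S_\ell\Pi_jf\|_{\Sigma^b}\lesssim2^{bj}\|f\| .
\]
Hence $\|\Pi_iS_n\Pi_j\|\lesssim\min(1,2^{b(j-i)})$, and Schur's test gives the bound on $\Sigma^s$. Continuity in $t$ and convergence in $\Sigma^s$ follow from \eqref{eq:rate} by density.

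Now let $n$ be finite and $\delta>0$. By Lemma \ref{lem:noise} we can write $W_n=\mathrm{div}\,\mathfrak b+\mathfrak c$, where $\mathfrak b=\chi_n\D Y_{k\wedge n}$ and $|\mathfrak b|+|\mathfrak c|\lesssim2^{\delta n}$. The identity
\[
(1-\Delta)v=A_nv+\mathrm{div}(\mathfrak bv)-\mathfrak b\cdot\D v+(1+\mathfrak c)v
\]
and elliptic regularity give $\|v\|_{W^{1,4}}\lesssim2^{\delta n}(\|v\|_{H^1}+\|A_nv\|)$.

For dyadic $N\ge1$ let $f_N$ be the spectral projection of $f$ to $N^2\le A_n+\mu<4N^2$, and let $v=S_nf_N$. By \eqref{eq:coercive} and interpolation, $\|f_N\|\lesssim n^{1/2}N^{-s}\|f\|_{H^s}$. For $2\le q<\infty$, Corollary \ref{cor:strichartz}, Lemma \ref{lem:transfer}(i) and the embedding $H^1\subset L^q$ give
\[
\|v\|_{L^2_tL^q_x}\lesssim n^2\|f_N\|,\qquad\|v\|_{L^\infty_tL^q_x}\lesssim N\|f_N\|,\qquad\|v\|_{L^\infty_tW^{1,4}}\lesssim2^{\delta n}N^2\|f_N\| .
\]
Fix $\theta>0$ with $1-\frac2p+2\theta<s$, and take $q=8/\theta$. Then $\|v\|_{\cC^{\theta/4}}\lesssim\|v\|_{L^q}^{1-\theta}\|v\|^\theta_{W^{1,4}}$. It follows that
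\[
\|v\|_{L^p_t\cC^{\theta/4}}\lesssim n^22^{\delta n}N^{1-2/p+2\theta}\|f_N\| .
\]
Summing over $N$, we get $\|S_nf\|_{L^p_t\cC^{\theta/4}}\lesssim2^{2\delta n}\|f\|_{\Sigma^s}$.

On the other hand, $\|(S_{n+1}-S_n)f\|_{L^\infty_tL^2_x}\lesssim2^{-\kappa n}\|f\|_{\Sigma^s}$ by \eqref{eq:rate}. Since $\theta$ and $\kappa$ do not depend on $\delta$, interpolation with $\delta$ small gives
\[
\|(S_{n+1}-S_n)f\|_{L^p_tL^\infty_x}\lesssim2^{-\kappa n}\|f\|_{\Sigma^s}.
\]
We sum over $n$. For the convergence we also use $S_{k,k}=S_{\infty,k}$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\sigma\ge1$, $\lambda\in\RR$, $1-\frac1\sigma<s<1$ and $k\le\infty$. For $u_0\in\Sigma^s$, equation $(k,\infty)$ has a unique solution with $u(0)=u_0$ on $J=[-T_0,T_0]$, where $T_0\gtrsim(1+\|u_0\|_{\Sigma^s})^{-C}$. It belongs to $C(J;\Sigma^s)$, and in this space it is a locally Lipschitz function of $u_0$. The solutions for finite $k$ converge in $C(J;\Sigma^s)$ to the one for $k=\infty$. If $1-\frac1\sigma<s_1\le s$, the solution can be continued in $\Sigma^s$ as long as its $\Sigma^{s_1}$ norm stays bounded.
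\end{theorem}
\begin{proof}
Choose $p>2\sigma$ with $1-\frac2p<s_1$. The characterization of $H^s$ by differences and \eqref{eq:norm} give $\|F(u)\|_{\Sigma^s}\lesssim\|u\|^{2\sigma}_{L^\infty}\|u\|_{\Sigma^s}$. Since $F$ is $C^2$, they also give, with $h=\|u\|_{L^\infty}+\|v\|_{L^\infty}$,
\[
\|F(u)-F(v)\|_{\Sigma^s}\lesssim h^{2\sigma}\|u-v\|_{\Sigma^s}+h^{2\sigma-1}\big(\|u\|_{\Sigma^s}+\|v\|_{\Sigma^s}\big)\|u-v\|_{L^\infty}.
\]
We use Proposition \ref{prop:uniform}, Minkowski's inequality, and H\"older's inequality in time, which yields a factor $T_0^{1-2\sigma/p}$. They show that the right side of \eqref{eq:mild} is a contraction on a ball of radius $C\|u_0\|_{\Sigma^s}$ in $C(J;\Sigma^s)\cap L^p(J;L^\infty)$, uniformly in $k$. These contractions converge pointwise as $k\to\infty$, so their fixed points converge.

Since $H^s\subset L^{2\sigma}$, we have $\int|u|^{4\sigma}\,\dd x\lesssim\|u\|_{L^\infty}^{2\sigma}\|u\|^{2\sigma}_{H^s}$. So $u\in L^m_{t,x}$ is a solution in the sense of Definition \ref{def:sol}. It is unique by Proposition \ref{prop:compact}.

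Finally, if the $\Sigma^{s_1}$ norm stays bounded, the result for $s_1$ bounds $u$ in $L^p_tL^\infty_x$. Gronwall's lemma then bounds it in $\Sigma^s$.
\end{proof}

\section{Global existence for $\sigma\le1$}\label{sec:global}
Here $m=4$. We call $M_0>0$ \emph{admissible} if $\sigma<1$, or if $\sigma=1$ and $\lambda M_0^2<\|Q\|^2$. We use the following result of Dodson \cite{Dod15,Dod16}. If $\sigma=1$ and $M_0$ is admissible, every solution of $\ii\partial_tz=\Delta z+F(z)$ with $\|z(t_0)\|\le M_0$ is global and satisfies
\begin{align}\label{eq:dodson}
\|z\|_{L^4(\RR\times\RR^2)}\le C(M_0).
\end{align}

For finite $n$ the potential $W_n$ is bounded and real, so the classical theory \cite[Chapter 4]{Caz} applies. Equation $(k,n)$ has unique local solutions in $C_tL^2_x\cap L^4_{t,x}$. They conserve mass and can be continued as long as their $L^4_{t,x}$ norm is finite.

\begin{lemma}\label{lem:L4}
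Let $M_0$ be admissible. There is $M$ such that, for all $k$ and all finite $n$, the solutions of equation $(k,n)$ with $\|u(t_0)\|\le M_0$ exist on $I$ and satisfy
\begin{align}\label{eq:L4}
\|u(t)\|\le M,\qquad\|u\|^4_{L^4(J\times\RR^2)}\le M(1+n|J|)\quad\text{for all }J .
\end{align}
\end{lemma}
\begin{proof}
By conservation of mass it suffices to bound the $L^4_{t,x}$ norm uniformly on intervals $J=[t_0,t_1]$ of length at most $\tau/n$, for some $\tau=\tau(M_0)\in(0,1]$. Negative times are symmetric.

If $\sigma<1$, then $|F(z)|\le C_\vartheta|z|+\vartheta|z|^3$ for every $\vartheta>0$. By \eqref{eq:V2} and Lemma \ref{lem:transfer}(i),
\[
\|u\|_{L^4}\lesssim M_0+C_\vartheta\tau M_0+\vartheta\|u\|_{L^4}^3 .
\]
We choose $\vartheta$ small, then $\tau$ small, and conclude by a continuity argument.

Now let $\sigma=1$. The estimates \eqref{eq:V2} also hold with $U$ in place of $S_n$. By \eqref{eq:V2}, \eqref{eq:holder}, \eqref{eq:Vinterp} and Lemma \ref{lem:transfer}(i),
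\begin{align}\label{eq:smallL4}
\|(S_n-U)(\cdot-t)f\|_{L^4(J\times\RR^2)}\lesssim\tau^{1/6}\|f\|,\qquad t\in J .
\end{align}
Let $z$ solve the equation without noise with $z(t_0)=u(t_0)$, and put
\begin{align*}
e(t)&=z(t)-S_n(t-t_0)z(t_0)-\cI_nF(z)(t)\\
&=(U-S_n)(t-t_0)z(t_0)-\ii\int_{t_0}^t(U-S_n)(t-t')F(z(t'))\,\dd t' .
\end{align*}
By \eqref{eq:dodson}, $F(z)$ is bounded in $L^{4/3}_{t,x}$. So \eqref{eq:holder} and the dual of \eqref{eq:smallL4} give $\|e\|_{L^\infty_tL^2_x}\lesssim\tau^{1/6}$, while \eqref{eq:V2} gives $\|e\|_{V^2(L^2)}\lesssim1$. Hence $\|e\|_{L^4}\lesssim\tau^{1/18}$.

The difference $v=u-z$ satisfies $v=-e+\cI_n(F(z+v)-F(z))$. Split $J$ into consecutive intervals $J_1,\dots,J_N$ on which $\|z\|_{L^4}\le\vartheta$. By \eqref{eq:dodson} we can take $N\le C(M_0,\vartheta)$. The numbers $x_i=\|v\|_{L^4(J_i\times\RR^2)}$ satisfy
\[
x_i\le C\tau^{1/18}+C\sum_{j\le i}(\vartheta^2+x_j^2)x_j .
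\]
Fix $\vartheta$ with $C\vartheta^2\le\frac14$. For $\tau$ small, induction on $i$ and a continuity argument give $x_i\le C(N)\tau^{1/18}\le\vartheta$. This bounds $\|u\|_{L^4(J\times\RR^2)}$.
\end{proof}

The bound \eqref{eq:L4} degenerates as $n\to\infty$. The next lemma turns it into a uniform one.

\begin{lemma}\label{lem:uniform}
Let $u$ solve equation $(k,n)$ on $J$, with $n$ finite. For $t_0\in J$ and $j\le n$, let $v_j$ be the solution of equation $(k,j)$ with $v_j(t_0)=u(t_0)$. Suppose that all these $v_j$ exist on $J$ and satisfy \eqref{eq:L4} there, with $j$ in place of $n$. Then $u$ is $(M',1)$-bounded on $J$, where $M'$ depends on $M$ but not on $k$ or $n$.
\end{lemma}
\begin{proof}
Both $v_j$ and $v_{j+1}$ are $(2M,j)$-bounded. Let $\delta$ be given by Lemma \ref{lem:stab} for $2M$. Take $J'\subset J$ with $|J'|\le\delta$, and $t_0\in J'$. Then $\|v_{j+1}-v_j\|_{V^3(J';\Sigma^{-a})}\lesssim2^{-\kappa j}$, and hence
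\begin{align}\label{eq:telescope}
\|v_n-v_j\|_{V^3(J';\Sigma^{-a})}\lesssim2^{-\kappa j},\qquad j\le n .
\end{align}
Note that $v_n=u$. Given $\ell$, take $j=n\wedge N\ell$ with an integer $N\ge3/\kappa$. By Lemma \ref{lem:transfer}(iii),
\[
\int_{J'}\int_{B_{2^\ell}}|\pi_\ell u-\pi_\ell v_j|^4\lesssim2^{2\ell}\|u-v_j\|^2_{L^2(J'\times B_{2^\ell})}\lesssim2^{6\ell-2\kappa N\ell}\le1 ,
\]
where the left side vanishes if $j=n$. Therefore
\[
\cM_\ell(u;J')\lesssim1+\|v_j\|^4_{L^4(J'\times\RR^2)}\lesssim1+\ell|J'| .
\]
A longer interval is the union of a bounded number of such $J'$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $\sigma<1$, or let $\sigma=1$ and $\lambda\|u_0\|^2<\|Q\|^2$. For every such $u_0\in L^2(\RR^2)$ and every $k\le\infty$, equation $(k,\infty)$ has a unique global solution with $u(0)=u_0$. It belongs to $C(\RR;L^2)$, and $\|u(t)\|=\|u_0\|$ for all $t$. If $k_i\to k$ and $u_0^i\to u_0$ in $L^2$, the corresponding solutions converge to $u$ in $C([-T,T];L^2)$ for every $T$.
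\end{theorem}
\begin{proof}
Choose an admissible $M_0>\|u_0\|$. By Lemmas \ref{lem:L4} and \ref{lem:uniform}, all solutions of equations $(k,n)$, $n<\infty$, with $L^2$ norm at most $M_0$ are $(M',1)$-bounded on $I$. By Proposition \ref{prop:compact}, those with datum $u_0$ converge to an $(M',1)$-bounded solution $u$ of equation $(k,\infty)$, and this solution is unique. Since $T$ is arbitrary, $u$ is global.

Weak lower semicontinuity gives $\|u(t)\|\le\|u_0\|$. The same construction, started from $u(t)$ at time $t$, gives a solution whose norm at time $0$ is at most $\|u(t)\|$. By uniqueness this solution is $u$. So the mass is conserved, and weak continuity improves to $u\in C(\RR;L^2)$.

Finally, the solutions $u^i$ are $(M',1)$-bounded for large $i$. By Proposition \ref{prop:compact} they converge to $u$ in $C(I;\Sigma^{-a})$. If $t_i\to t$, then $u^i(t_i)\rightharpoonup u(t)$ and $\|u^i(t_i)\|=\|u_0^i\|\to\|u(t)\|$. Hence $u^i(t_i)\to u(t)$ in $L^2$, which proves uniform convergence.
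\end{proof}

It remains to treat the focusing cubic equation with large mass.

\begin{theorem}\label{thm:localL2}
Let $\sigma=1$, $\lambda\in\RR$ and $u_0\in L^2(\RR^2)$. There is $T_0>0$ such that the conclusions of Theorem \ref{thm:global} hold on $[-T_0,T_0]$ for all data in an $L^2$ neighbourhood of $u_0$.
\end{theorem}
\begin{proof}
Let $\cB_\vartheta$ be the closed ball in $L^2$ with centre $u_0$ and radius $\vartheta$. If $f\in\cB_\vartheta$ and $|J|\le\tau/n$, then \eqref{eq:smallL4} gives
\[
\|S_n(\cdot-t_0)f\|_{L^4(J\times\RR^2)}\lesssim\vartheta+\tau^{1/6}\|u_0\|+\|Uu_0\|_{L^4([-\tau,\tau]\times\RR^2)} .
\]
Fix $\vartheta=\vartheta_0$ and $\tau$ so that this is small. By \eqref{eq:V2} and a continuity argument, a solution of equation $(k,n)$ then persists and satisfies \eqref{eq:L4}, with a uniform $M$, as long as it stays in $\cB_{\vartheta_0}$.

We claim that for each $\vartheta\le\vartheta_0$ there are $\vartheta'\in(0,\vartheta/2)$ and $T'>0$ with the following property: for all $n$, the solution $v_n$ with $v_n(t_0)=f\in\cB_{\vartheta'}$ stays in $\cB_\vartheta$ for $|t-t_0|\le T'$.

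By conservation of mass,
\[
\|v_n(t)-u_0\|^2=\|f-u_0\|^2-2\,\mathrm{Re}\langle v_n(t)-f,u_0\rangle .
\]
Since $\Sigma^1$ is dense in $L^2$, there are $\vartheta',\eta>0$ such that $\|v_n(t)-f\|_{\Sigma^{-1}}\le\eta$ implies $v_n(t)\in\cB_{\vartheta/2}$. Choose $j_0$ so that the bound in \eqref{eq:telescope} for $j=j_0$ gives $\|v_n(t)-v_{j_0}(t)\|_{\Sigma^{-1}}\le\eta/2$. That estimate holds as long as $|t-t_0|\le\delta/2$ and $v_{j_0},\dots,v_n$ stay in $\cB_{\vartheta_0}$. For $j\le j_0$, \eqref{eq:mild} and \eqref{eq:L4} give $\|v_j(t)-f\|_{\Sigma^{-1}}\le C(j_0)|t-t_0|^{1/4}$ as long as $v_j$ stays in $\cB_{\vartheta_0}$. Choose $T'\le\delta/2$ so that this is at most $\eta/2$. Induction on $n$ and continuity in $t$ prove the claim.

Apply the claim three times to get radii $\vartheta_0>\vartheta_1>\vartheta_2>\vartheta_3$, and let $2T_0$ be the smallest of the three times. On $[-T_0,T_0]$, Lemma \ref{lem:uniform} applies to every solution of an equation $(k,n)$, $n<\infty$, that takes a value in $\cB_{\vartheta_2}$. Solutions starting in $\cB_{\vartheta_3}$ stay in $\cB_{\vartheta_2}$, and so do their weak limits. The proof of Theorem \ref{thm:global} now applies to data in $\cB_{\vartheta_3}$.
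\end{proof}

\section{Global existence for $\sigma>1$}\label{sec:high}
For higher powers the mass does not control the solution, and our data may have infinite energy. We split off a part of finite energy and use local smoothing on the rest.

\begin{theorem}\label{thm:high}
Let $\sigma>1$ and $\lambda\le0$. There is $s_0=s_0(\sigma,\gamma)<1$ such that, for $s_0<s<1$, the solutions of Theorem \ref{thm:local} are global.
\end{theorem}
\begin{proof}
Let $s_1=1-\frac1{8\sigma}$ and $s>s_1$. Let $u$ be a solution in $C([0,T'];\Sigma^s)$ with $T'\le T$, and put $X=2+\sup_{[0,T']}\|u\|_{\Sigma^{s_1}}$. By Theorem \ref{thm:local} and time reversal, it suffices to bound $X$ independently of $T'$. Constants may now depend on $s$ and $\|u_0\|_{\Sigma^s}$.

Since $\Sigma^{s_1}\subset L^{16\sigma}\cap L^2(\w^{\gamma s_1})$, H\"older's inequality gives $\delta=\delta(\sigma,\gamma)\in(0,1)$ such that
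\begin{align}\label{eq:Fdiff}
\|F(u)-F(\phi)\|\lesssim\big(\|u\|_{\Sigma^{s_1}}+\|\phi\|_{\Sigma^{s_1}}\big)^{2\sigma}\|\w^{-\delta}(u-\phi)\|_{L^3}.
\end{align}
For $N\ge2$ let $\Pi=\one_{[1,N]}(\Lambda)$ and $\Pi^\perp=1-\Pi$. Let $v=S_n\Pi^\perp f$ with $\|f\|\le1$. By Corollary \ref{cor:strichartz} and Lemma \ref{lem:transfer},
\[
\|v\|_{L^2(I\times B_R)}\lesssim n^2R^2N^{-a},\qquad\|v\|_{L^2_{t,x}}+\|v\|_{L^4_{t,x}}\lesssim n^2 .
\]
Taking $R=N^{a/4}$ and $\kappa_1=\min(a/6,\delta a/4)$, we obtain
\begin{align}\label{eq:smoothing}
\|\w^{-\delta}S_n\Pi^\perp f\|_{L^3(I\times\RR^2)}\lesssim n^2N^{-\kappa_1}\|f\| .
\end{align}
Put $\beta=\kappa_1/(16\sigma)$ and $s_0=\max(s_1,1-\beta/2)$. Assume $s>s_0$. Let $N\ge N_1:=\max(N_0,X^{1/\beta})$, where $N_0$ is a large constant.

Theorem \ref{thm:local} at regularity $s_1$, and its proof, give $\|F(u)\|_{L^1_t\Sigma^{s_1}}\lesssim X^C$. By \eqref{eq:rate} we can therefore choose $n\approx\log N$ such that $\tilde u=S_nu_0+\cI_nF(u)$ satisfies $\|u-\tilde u\|_{L^\infty_t\Sigma^{1/2}}\lesssim N^{-2}$.

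Let $\phi$ solve
\[
\ii\partial_t\phi=-A_n\phi+F(\phi)+\Pi g,\qquad g=F(u)-F(\phi),\qquad\phi(0)=\Pi u_0 .
\]
The potential is smooth and compactly supported, and $\Pi$ has finite rank. So the classical theory gives $\phi\in C_t\Sigma^1$ as long as this norm stays bounded. By construction,
\begin{align}\label{eq:rest}
\tilde u-\phi=S_n\Pi^\perp u_0+\cI_n\Pi^\perp g .
\end{align}
Consider
\[
\cE=\langle(A_n+\mu)\phi,\phi\rangle+\|\w^\gamma\phi\|^2+\frac{|\lambda|}{\sigma+1}\|\phi\|_{L^{2\sigma+2}}^{2\sigma+2} .
\]
By \eqref{eq:coercive}, $\cE\gtrsim\|\phi\|^2_{\Sigma^1_n}$, and $\cE(0)\lesssim N^{2(1-s)}$. We have $\|\Pi g\|_{\Sigma^1_n}\lesssim N\|g\|$ and $\|F(\phi)\|\lesssim\cE^{\sigma+1/2}$. Since $\lambda\le0$, the usual identities for mass, energy and moments give
\begin{align}\label{eq:energy}
\frac{\dd\cE}{\dd t}\lesssim\cE+N\|g\|(1+\cE)^{\sigma+1/2}.
\end{align}

Suppose that $\cE\le N^{2\beta}$ on $[0,t^*]$, and let $d=\|g\|_{L^1([0,t^*];L^2)}$. By \eqref{eq:Fdiff}, \eqref{eq:smoothing}, \eqref{eq:rest} and Minkowski's inequality,
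\[
d\lesssim N^{2\sigma\beta}\big(n^2N^{-\kappa_1}(N^{-s}+d)+N^{-2}\big).
\]
As $2\sigma\beta=\kappa_1/8$, this gives $d\lesssim N^{-s-\kappa_1/2}$ if $N_0$ is large. Since $(2\sigma+1)\beta\le\kappa_1/4$, \eqref{eq:energy} then yields $\cE\lesssim N^{2(1-s)}\le N^\beta$. For $N_0$ large this improves the assumption. So $\phi$ exists on $[0,T']$, and on this interval
\[
\|\phi\|_{\Sigma^1}\lesssim N^{1-s},\qquad\|u-\phi\|\lesssim N^{-s}.
\]
It follows that $\|\Pi u\|_{\Sigma^1}\lesssim N^{1-s}$ and $\|\Pi^\perp u\|\lesssim N^{-s}$ for every $N\ge N_1$. We use the first bound for $N=N_1$ and sum the second over $N=2^jN_1$, recalling that $s_1<s$. This gives $X\lesssim N_1^{1-s}\lesssim1+X^{1/2}$, so $X$ is bounded.
\end{proof}

\begin{remark}
The solutions of \cite{DM,DLTV} are among those found here. For $v_0\in H^2(\w^{\delta_0})$ they are obtained as limits of $e^{Y_k}u_k$. Here $u_k$ is a bounded distributional solution of the mollified equation with datum $e^{-Y_k}v_0$, and it is continuous in $L^2(\w^\delta)$ for some $\delta>0$. For $n\ge k$ it solves equation $(k,n)$ with the additional source $(1-\chi_n)(\xi_k-c_k)u_k$, which tends to zero in $L^1_tL^2_x$ as $n\to\infty$. So $u_k$ is the solution of equation $(k,\infty)$. If $\gamma<\delta_0$, then $e^{-Y_k}v_0\to e^{-Y}v_0$ in $\Sigma^s$ for all $s<1$. Theorems \ref{thm:local} and \ref{thm:global} thus identify the limit as $e^Yu$, where $u$ is our solution with datum $e^{-Y}v_0$.
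\end{remark}

\end{document}
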